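\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\cEbar}{\overline{\cE}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\divi}{\mathrm{div}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Jac}{Jac}
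\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tor}{Tor}

\title[$K_1$ and $K_2$ of an elliptic curve]
{$K_1$ and $K_2$ of an elliptic curve over a global function field:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kondo and Yasuda on $K_1$ and $K_2$
of an elliptic curve $E$ over a global function field, in corrected form.
An example over $\F_5(t)$ shows that two of the orders they state are false.
Both omit a regulator, the index of the image of $K_2(E)$ in a lattice attached
to the split multiplicative fibers. We prove these two formulas with the
regulator inserted, and every other assertion as originally stated.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the pair of boundary maps from $K_2$ and $K_1$ of an
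elliptic curve over a global function field to the $G$-groups of the fibers of
its minimal regular model. Their kernels and cokernels are described in the main
theorems of Kondo and Yasuda \cite[Theorems 1.1 and 1.2]{KY18}. We obtain such a
description by a much shorter route. We do not prove their theorems verbatim,
because two of their formulas are false. The corrected statements are in
Section~\ref{sec:statement}, and Section~\ref{sec:compare} says exactly what
has changed.

\subsection{Background and known results}
For a smooth projective curve over a finite field, the order of $K_2$ is
a special $L$-value, by a theorem of Tate \cite{Ta70,Ta76}. For a smooth
projective surface, the conjectures of Bass and Parshin predict that $K_n$ is
finite for $n>0$. The available methods give finiteness only up to a uniquely
divisible group.

The basic method combines the norm residue theorem with the Weil conjectures.
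It is due to Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite{CSS}, and was developed
for $\cK_2$-cohomology by Colliot-Th\'el\`ene and Raskind \cite{CR} and by Gros and
Suwa \cite{GS}. We use it too. Recent general results of Gupta, Krishna and
Rathore \cite{GKR} treat the groups $K_n$ of a surface for $n\ge3$. For the
statements below, we know of no earlier treatment other than \cite{KY18}.

\subsection{Statement of results on $K$-groups}\label{sec:statement}
We keep the notation of \cite{KY18}. Let $C$ be a smooth projective
geometrically connected curve over $\F_q$, of characteristic $p$, with function
field $k$. Let $E$ be an elliptic curve over $k$, with minimal regular model
$f:\cE\to C$ and zero section $\iota$. Write $S_2$ for the set of places of bad
reduction, and $r$ for the number of places of split multiplicative reduction.
\emph{We assume throughout that $S_2\neq\emptyset$.}

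Put $B_i=\bigoplus_\wp G_i(\cE_\wp)$, where $\wp$ runs over the closed points of
$C$. The localization sequence reads
\begin{equation}\label{eq:loc}
K_2(\cE)\to K_2(E)\xrightarrow{\partial_2}B_1\to K_1(\cE)\to K_1(E)\to B_0
\to K_0(\cE)\to K_0(E).
\end{equation}
For an abelian group $M$, let $M_\divi$ be its largest divisible subgroup and put
$M^\red=M/M_\divi$. The boundary maps induce
$\partial:K_2(E)^\red\to B_1$ and $\partial_1:K_1(E)^\red\to B_0$.

For an irreducible component $D$ of a fiber, let $\F_D$ be the field of constants
of its function field, and $q_D=|\F_D|$. Let $\cD$ be the set of those $D$ that
do not meet the zero section. Thus $|\cD|=|\Irr(\cE_{S_2})|-|S_2|$, where $\Irr$
denotes the set of irreducible components. Set
\[
N=\prod_{D\in\cD}(q_D-1),\qquad
T'_{(1)}=\bigoplus_{\ell\ne p}
\bigl(E(k\otimes_{\F_q}\Fbar_q)_\tors\otimes\Z_\ell(1)\bigr)^{\mathrm{Gal}(\Fbar_q/\F_q)}.
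\]
In \cite{KY18} the integer $N$ is written
$|L(h^0(\Irr(\cE_{S_2})),-1)|/|L(h^0(S_2),-1)|$. We write $L(E,s)$ for the
Hasse--Weil $L$-function and $L(h^1(C),s)$ for the numerator of $\zeta(C,s)$.

The group $B_1/(B_1)_\tors$ is free of rank $r$ (Lemma~\ref{lem:fiber}).
We define the \emph{regulator} by
\[
R=\bigl|\Coker\bigl[K_2(E)\to B_1/(B_1)_\tors\cong\Z^r\bigr]\bigr|.
\]

\begin{thm}\label{thm:K2}
The regulator $R$ is finite, and the following hold.
\begin{enumerate}
\item $\dim_\Q K_2(E)^\red\otimes\Q=r$.
\item $\Coker\partial_2$ is finite, of order $R\,(q-1)^2N/|T'_{(1)}|$.
\item $K_2(E)_\divi$ is uniquely divisible, and $\Ker\partial$ is finite, of order
$|L(h^1(C),-1)|^2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:K1}
\begin{enumerate}
\item $K_1(E)_\divi$ is uniquely divisible.
\item $\Ker\partial_1$ is finite, of order $(q-1)^2\,|T'_{(1)}|\,|L(E,0)|/R$.
Moreover,
\[
\Coker\partial_1\cong\Z^{2+|\Irr(\cE_{S_2})|-|S_2|}\oplus\Jac(C)(\F_q)^{\oplus2}.
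\]
\end{enumerate}
\end{thm}

\subsection{Comparison with the original statements}\label{sec:compare}
Theorems 1.1 and 1.2 of \cite{KY18} are the two theorems above with $R$ replaced
by $1$. (We refer to the arXiv version.) They are therefore correct exactly when
$R=1$, for instance when $r=0$. The product of the two affected orders is always
as stated there. In Section~\ref{sec:example} we show that both orders are wrong
for
\[
y^2=(x+1)(x^2+t)+t^6\qquad\text{over }\F_5(t).
\]
The refutation of the first one is independent of the rest of this paper.

Besides standard theorems, which are recalled where needed, we use one result
from an earlier paper of the same authors.

\begin{thm}[{\cite[Theorem 1.1]{KY11}}]\label{thm:surj}
The map $\partial_2\otimes\Q:K_2(E)\otimes\Q\to B_1\otimes\Q$ is surjective.
\end{thm}

This is an outside input in \cite{KY18} as well, and we do not reprove it. Its
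only role is to make $R$ finite, and it is vacuous when $r=0$. No result of
\cite{KY18} is used.

\subsection{Method and organization}
In \cite{KY18}, the sequence \eqref{eq:loc} is transported to motivic cohomology
and evaluated on the open surfaces obtained by deleting fibers. This requires
Chern classes, the Riemann--Roch theorem without denominators and its
compatibility with localization, integral Chern characters for singular curves,
and the cohomology of those open surfaces. Class field theory of surfaces and an
appendix on the de Rham--Witt complex are also used.

None of this is needed here. We leave \eqref{eq:loc} in $K$-theory and compute
only on the projective surface $\cE$. Section~\ref{sec:etale} gives its \'etale
cohomology. In Section~\ref{sec:K}, Quillen's spectral sequence gives $K_0$, $K_1$
and $K_2$ of $\cE$; the terms of weight three need only upper bounds, which the
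zero section shows to be sharp. In Section~\ref{sec:fibers}, the image of
$(B_1)_\tors$ in $K_1(\cE)$ is read off from the Picard group. The theorems follow
in Section~\ref{sec:proofs}, and Section~\ref{sec:example} contains the
counterexample. We do not discuss the further results of \cite{KY18} on motivic
cohomology.

\section{\'Etale cohomology of the elliptic surface}\label{sec:etale}

The goal of this section is Lemma~\ref{lem:etale}. The first two lemmas are well
known (see \cite{SS}, \cite{Ta66}); we include their short proofs.

\subsection{Notation}\label{sec:notation}
A bar denotes base change to $\Fbar_q$. Put $G=\mathrm{Gal}(\Fbar_q/\F_q)$, and let
$\Frob\in G$ be the geometric Frobenius. By Deligne \cite{De}, the polynomial
\[
P_a(t)=\det\bigl(1-t\,\Frob;H^a_\et(\cEbar,\Q_\ell)\bigr)\qquad(\ell\neq p)
\]
lies in $\Z[t]$, is independent of $\ell$, and has inverse roots of absolute value
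$q^{a/2}$.

In each fiber $\cE_\wp$, exactly one component $D$ meets $\iota(C)$. It has
multiplicity one, and $\F_D=\kappa(\wp)$. So the group of vertical divisors is
$f^*\Div(C)\oplus\Z^{\cD}$. A rational function with vertical divisor lies in $k$.
Hence there is an exact sequence
\begin{equation}\label{eq:pic}
0\to\Pic(C)\oplus\Z^{\cD}\to\Pic(\cE)\to\Pic(E)\to0,
\end{equation}
and similarly over $\Fbar_q$.

Let $\Gamma_\wp$ be the graph whose vertices are the components and the singular
points of the reduced geometric fiber at $\wp$, with one edge for each branch
through a singular point. We use the following part of the Kodaira--N\'eron
classification \cite[\S10.2]{Liu}. The components of a bad geometric fiber are
rational. The group $H_1(\Gamma_\wp,\Z)$ is zero unless the reduction is
multiplicative. In that case it is $\Z$, and the Frobenius of $\kappa(\wp)$ acts
by $1$ if the reduction is split and by $-1$ otherwise.

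\subsection{The fundamental group and the zeta function}

\begin{lem}\label{lem:pi1}
The map $\pi_1(\cEbar)\to\pi_1(\Cbar)$ is an isomorphism. The groups
$H^a_\et(\cEbar,\Z_\ell)$ are torsion free for all $a$ and all primes $\ell$,
including $\ell=p$.
\end{lem}

\begin{proof}
Let $Z\to\Cbar$ be a relatively minimal elliptic surface with a section $\sigma$.
Then the canonical class has degree zero on vertical curves,
$\sigma^2=-\chi(\cO_Z)$, and $12\chi(\cO_Z)$ is the degree of the minimal
discriminant \cite[\S6]{SS}. In particular $\chi(\cO_{\cEbar})>0$, as
$S_2\ne\emptyset$.

Now let $Z\to\cEbar$ be a connected finite \'etale cover of degree $d$ to which
$\iota$ lifts, say as $\sigma$. Then $Z\to\Cbar$ is an elliptic surface. It is
relatively minimal because its canonical class is pulled back from $\cEbar$. The
sections $\sigma$ and $\iota$ have the same normal bundle, so
\[
d\,\chi(\cO_{\cEbar})=\chi(\cO_Z)=-\sigma^2=-\iota^2=\chi(\cO_{\cEbar}),
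\]
and $d=1$. Thus $\iota_*:\pi_1(\Cbar)\to\pi_1(\cEbar)$ is surjective. Since
$f\iota=\mathrm{id}$, the first claim follows.

The groups $H^0$ and $H^1$ are always torsion free. The torsion of $H^2$ is
$H^1_\et(\cEbar,\Q_\ell/\Z_\ell)^\red=H^1_\et(\Cbar,\Q_\ell/\Z_\ell)^\red=0$.
For $a>2$, use Poincar\'e duality if $\ell\ne p$. If $\ell=p$ these groups vanish,
since $\cEbar$ has $p$-cohomological dimension at most $2$.
\end{proof}

Consequently $P_1(q^{-s})=L(h^1(C),s)$. Poincar\'e duality then gives
$P_3(t)=P_1(qt)$.

\begin{lem}\label{lem:zeta}
We have $|P_2(1)|=(q-1)^2\,N\,|L(E,0)|$.
\end{lem}

\begin{proof}
Write $L(E,s)=\prod_\wp L_\wp(s)^{-1}$. For a bad fiber, $H^1$ of the geometric
fiber is $H^1(\Gamma_\wp,\Q_\ell)$. So for every $\wp$, the contribution of $H^1$
to $\zeta(\cE_\wp,s)$ is $L_\wp(s)$, and the trace formula gives
\[
\zeta(\cE_\wp,s)=\frac{L_\wp(s)}
{(1-|\kappa(\wp)|^{-s})\prod_{D\subset\cE_\wp}(1-q_D^{1-s})}.
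\]
Multiplying over $\wp$, we obtain
\[
\zeta(\cE,s)=\frac{\zeta(C,s)\,\zeta(C,s-1)}{L(E,s)\prod_{D\in\cD}(1-q_D^{1-s})}.
\]
As $P_0$, $P_1$, $P_3$ and $P_4$ are known, this says that
\[
P_2(q^{-s})=(1-q^{1-s})^2L(E,s)\prod_{D\in\cD}(1-q_D^{1-s}).
\]
Put $s=0$.
\end{proof}

\subsection{Torsion coefficients}
On the \'etale site, $\Z/m(j)$ means $\mu_m^{\otimes j}$ if $p\nmid m$, and
$W_n\Omega^j_{\log}[-j]$ if $m=p^n$. Direct sums and direct limits define
$\Z/m(j)$ in general and $\Q/\Z(j)$. We need two facts at the prime $p$.
\begin{itemize}
\item The finite groups $H^i_\et(\cE,\Z/p^n(2))$ and $H^{5-i}_\et(\cE,\Z/p^n)$ are
dual to each other, compatibly in $n$ \cite[Theorem 1.14]{Mi}.
\item The eigenvalues of $\Frob$ on $H^a_\et(\cEbar,\Q_p)$ are those inverse roots
of $P_a$ that are $p$-adic units (\cite[II.5]{Il} and \cite{KM}).
\end{itemize}

\begin{lem}\label{lem:etale}
Let $j\in\{2,3\}$ and $1\le i\le j+1$. Then $H^i_\et(\cE,\Q/\Z(j))$ is finite, of
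order $|P_{4-i}(q^{j-2})|$. Its prime-to-$p$ part injects into
$H^i_\et(\cEbar,\Q/\Z(j))$.
\end{lem}

\begin{proof}
For $A=\Q_\ell/\Z_\ell(j)$ with $\ell\ne p$, and also for $A=\Z_p$, we have the
Hochschild--Serre sequences
\[
0\to H^{a-1}_\et(\cEbar,A)_G\to H^a_\et(\cE,A)\to H^a_\et(\cEbar,A)^G\to0.
\]

Let $\ell\ne p$ and $a=i$. The groups $H^*_\et(\cEbar,\Q_\ell/\Z_\ell(j))$ are
divisible by Lemma~\ref{lem:pi1}. Since $i<2j$, the eigenvalue $1$ does not occur
in degree $i-1$ or $i$. So the left term vanishes, and the right term has order
$|P_i(q^{-j})|_\ell^{-1}$. By Poincar\'e duality this equals
$|P_{4-i}(q^{j-2})|_\ell^{-1}$.

For $j=3$ the $p$-part is zero, as $W_n\Omega^3=0$, and $P_{4-i}(q)$ is prime to
$p$. For $j=2$ the $p$-part is dual to $H^{5-i}_\et(\cE,\Z_p)$. The modules
$H^a_\et(\cEbar,\Z_p)$ are free, and the eigenvalue $1$ does not occur for $a>0$.
Hence $H^{5-i}_\et(\cE,\Z_p)=H^{4-i}_\et(\cEbar,\Z_p)_G$. This group has order
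$|P_{4-i}(1)|_p^{-1}$, since $1-\alpha$ is a unit whenever the $p$-adic integer
$\alpha$ is not.
\end{proof}

\section{$K$-groups of the elliptic surface}\label{sec:K}

In this section we determine the terms $K_i(\cE)$ of \eqref{eq:loc}.

We write $\|M\|=n$ to mean that $M$ is the direct sum of a uniquely divisible group
and a finite group of order $n$. This is equivalent to $|M_\tors|=n$ together with
$M\otimes\Q/\Z=0$. Indeed, $M/M_\tors$ is then a $\Q$-vector space, and an extension
of a $\Q$-vector space by a finite group splits. By the $\Tor$ sequence, an
extension $M$ of $M''$ by $M'$ satisfies $\|M\|=\|M'\|\,\|M''\|$ whenever the right
side is defined. For a finite subgroup $J\subset M$ we have $\|M/J\|=\|M\|/|J|$.

\subsection{$\cK$-cohomology}
We use three standard results. Let $H^a(\cE,\cK_n)$ be the cohomology of the Gersten
complex, whose term of degree $a$ is $\bigoplus_{\mathrm{codim}\,x=a}K_{n-a}(\kappa(x))$.
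Let $H^*_\cM$ denote motivic cohomology, that is, higher Chow groups.

\smallskip\noindent
(A) \emph{Tate's theorem} \cite{Ta70,Ta76}. The group $K_2(C)$ is the tame kernel in
$K_2(k)$, and has order $|L(h^1(C),-1)|=|P_1(q)|$. In particular, $K_2$ of a global
function field is torsion.

\smallskip\noindent
(B) \emph{Comparison with \'etale cohomology} \cite{Vo,GL01,GL00}. For $X$ smooth
over $\F_q$ or $\Fbar_q$, the natural map
$H^i_\cM(X,\Z/m(j))\to H^i_\et(X,\Z/m(j))$ is bijective for $i\le j$ and injective
for $i=j+1$. For $p\nmid m$ it respects products, and in weight one it is given by
Kummer theory.

\smallskip\noindent
(C) \emph{The coniveau spectral sequence for $H^*_\cM$} \cite{Bl,To}. For a field
$F$, the group $H^i_\cM(F,\Z(n))$ is the Milnor group $K^M_n(F)$ if $i=n$. It is zero
if $i>n$, or if $i<n\le1$. Hence, for
\[
(a,n)=(0,2),\ (1,2),\ (2,2),\ (1,3),\ (2,3),
\]
the group $H^{a+n}_\cM(\cE,\Z(n))$ is the degree $a$ cohomology of the Gersten complex
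of Milnor $K$-theory. Milnor and Quillen $K$-groups of fields agree in degrees at
most $2$, and their residue maps agree on symbols up to sign \cite[Chapter V]{We}.
So there is a map
\[
H^{a+n}_\cM(\cE,\Z(n))\to H^a(\cE,\cK_n),
\]
bijective in the three cases with $n=2$ and surjective in the two with $n=3$.

\begin{lem}\label{lem:Kcoh}
We have $\|H^0(\cE,\cK_2)\|=|P_1(q)|$ and $\|H^1(\cE,\cK_2)\|=|P_2(1)|$. Moreover,
\[
|\CH_0(\cE)_\tors|\le|P_1(1)|,\qquad
|H^1(\cE,\cK_3)|\le|P_1(q)|,\qquad |H^2(\cE,\cK_3)|\le q-1.
\]
\end{lem}

\begin{proof}
For $(i,j)$ as in Lemma~\ref{lem:etale}, consider the Bockstein sequence
\[
0\to H^i_\cM(\cE,\Z(j))\otimes\Q/\Z\to H^i_\cM(\cE,\Q/\Z(j))
\to H^{i+1}_\cM(\cE,\Z(j))_\tors\to0.
\]
The middle group is finite by (B), so the divisible group on the left is zero. We
obtain an injection
\begin{equation}\label{eq:tors}
H^{i+1}_\cM(\cE,\Z(j))_\tors\hookrightarrow H^i_\et(\cE,\Q/\Z(j)),
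\end{equation}
which is bijective for $i\le j$. For $j=2$, the first three claims now follow from
(C), Lemma~\ref{lem:etale} and $P_3(1)=P_1(q)$.

By (C), the groups $H^4_\cM(\cE,\Z(3))$ and $H^5_\cM(\cE,\Z(3))$ are subquotients of
direct sums of $K_2$ of global function fields and of $K_1$ of finite fields,
respectively. They are therefore torsion. So \eqref{eq:tors} bounds their orders
by $|P_1(q)|$ and $|P_0(q)|=q-1$.
\end{proof}

\subsection{The groups $K_0$, $K_1$ and $K_2$}
Let $F^\bullet$ be the filtration of $K_i(\cE)$ by codimension of support. Quillen's
spectral sequence \cite[\S7.5]{Qu} has $E_2^{a,-n}=H^a(\cE,\cK_n)$ and converges to
$K_{n-a}(\cE)$ with this filtration. As $\dim\cE=2$, the only remaining differentials
are the maps $d_2:H^0(\cE,\cK_n)\to H^2(\cE,\cK_{n+1})$.

\begin{prop}\label{prop:K}
\begin{enumerate}
\item $\Ker[K_0(\cE)\to K_0(E)]\cong\Pic(C)^{\oplus2}\oplus\Z^{\cD}$.
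\item $|F^2K_1(\cE)|=q-1$ and $\|K_1(\cE)\|=(q-1)^4N\,|L(E,0)|$.
\item $\|K_2(\cE)\|=|P_1(q)|^2$, and $K_2(\cE)\to K_2(E)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We first show that $f_*:\CH_0(\cE)\to\Pic(C)$ is bijective; this is also a
consequence of \cite{KS}. We have $\CH_0(\cE)=\iota_*\Pic(C)\oplus\Ker f_*$. Since
$|\Pic(C)_\tors|=P_1(1)$, Lemma~\ref{lem:Kcoh} shows that $\Ker f_*$ is torsion free.
On the other hand, $\Ker f_*$ is generated by the cycles $x-\iota_*f_*x$, where $x$
is a closed point. Each is a cycle of degree zero on a fiber, which is a connected
projective curve over a finite field, and so is torsion. Hence $\Ker f_*=0$.

The group $F^2K_0(\cE)$ is a quotient of $\CH_0(\cE)$. It follows that
$\det\circ f_*:K_0(\cE)\to\Pic(C)$ maps it isomorphically onto $\Pic(C)$. So it is a
direct summand of the kernel in question. Rank and determinant identify
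$K_0(\cE)/F^2$ with $\Z\oplus\Pic(\cE)$, and $K_0(E)$ with $\Z\oplus\Pic(E)$. Now
apply \eqref{eq:pic}.

(2) The graded pieces of $K_1(\cE)$ are $\F_q^\times$, $H^1(\cE,\cK_2)$, and
$F^2K_1(\cE)=H^2(\cE,\cK_3)/\mathrm{Im}\,d_2$. Push-forward maps $F^2K_1(\cE)$ onto
$K_1(\F_q)$, because the norm $\kappa(x)^\times\to\F_q^\times$ is surjective for any
closed point $x$. By Lemma~\ref{lem:Kcoh}, $F^2K_1(\cE)$ has order exactly $q-1$, and
$d_2$ vanishes on $H^0(\cE,\cK_2)$. Thus $\|K_1(\cE)\|=(q-1)^2|P_2(1)|$, and we
conclude by Lemma~\ref{lem:zeta}.

(3) Since $K_2$ of a finite field is zero and $d_2$ vanishes on $H^0(\cE,\cK_2)$,
there is an exact sequence
\[
0\to H^1(\cE,\cK_3)\to K_2(\cE)\to H^0(\cE,\cK_2)\to0.
\]
By Lemma~\ref{lem:Kcoh}, $\|K_2(\cE)\|$ is defined and is at most $|P_1(q)|^2$.

The map $K_2(k)^{\oplus2}\to K_2(E)$, $(a,b)\mapsto f^*a+\iota_*b$, is injective.
Indeed, $f_*$ recovers $b$ because $f_*f^*=\chi(\cO_E)=0$, and $\iota^*f^*a=a$. By
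(A), the composite
\[
K_2(C)^{\oplus2}\xrightarrow{f^*+\iota_*}K_2(\cE)\to K_2(E)
\]
is then injective, with source of order $|P_1(q)|^2$. Hence
$K_2(\cE)_\tors\cong K_2(C)^{\oplus2}$, and this group injects into $K_2(E)$.
Finally, the kernel of $K_2(\cE)\to K_2(E)$ lies in the finite group
$F^1K_2(\cE)=H^1(\cE,\cK_3)$. It is thus torsion, and therefore zero.
\end{proof}

\section{$G$-groups of the fibers}\label{sec:fibers}

It remains to study $B_1$ and its map to $K_1(\cE)$. For a fiber $Y=\cE_\wp$,
localization gives an exact sequence
\begin{equation}\label{eq:fiber}
\bigoplus_{y}\kappa(y)^\times\to G_1(Y)\to\bigoplus_{D\subset Y}\F_q(D)^\times
\xrightarrow{\ \divi\ }\bigoplus_{y}\Z,
\end{equation}
where $y$ runs over the closed points of $Y$. The group on the left is torsion.
So $G_1(Y)_\tors$ is an extension of $\bigoplus_D\F_D^\times$ by the image of that
group.

\begin{lem}\label{lem:fiber}
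We have $(B_0)_\divi=(B_1)_\divi=0$ and $B_1/(B_1)_\tors\cong\Z^r$.
\end{lem}

\begin{proof}
The $K$-groups of a smooth affine curve over a finite field are finitely generated
\cite{Gr}. By localization, so are the groups $G_i(Y)$. This gives the first claim.

Divisor classes of degree zero on a smooth projective curve over a finite field are
torsion. Hence \eqref{eq:fiber} identifies $G_1(Y)\otimes\Q$ with the space of
$\Q$-divisors on the normalization of $Y_\red$ that have degree zero on each
component and push forward to zero on $Y$. These are exactly the Galois-invariant
$1$-cycles of the graph $\Gamma_\wp$. By Section~\ref{sec:notation}, this space has
dimension one at a split multiplicative place, and is zero elsewhere.
\end{proof}

\begin{prop}\label{prop:I}
The image $I$ of $(B_1)_\tors$ in $K_1(\cE)$ has order $(q-1)^2N/|T'_{(1)}|$.
\end{prop}

\begin{proof}
Every closed point lies on a fiber, so $F^2K_1(\cE)\subset I\subset F^1K_1(\cE)$.
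By \eqref{eq:fiber}, the quotient $I/F^2$ is the image of
\[
\gamma:\bigoplus_{D\text{ vertical}}\F_D^\times\to H^1(\cE,\cK_2)=H^3_\cM(\cE,\Z(2)).
\]
Up to sign, $\gamma$ sends $c\in\F_D^\times\subset H^1_\cM(\widetilde D,\Z(1))$ to its
push-forward from the normalization $\widetilde D$ of $D$. By
Proposition~\ref{prop:K}(2), we must show that
$|\mathrm{Im}\,\gamma|=(q-1)N/|T'_{(1)}|$.

\emph{Reduction to the Picard group.} Put $\mu=\Fbar_q^\times$, and let $W$ be the
group of vertical divisors on $\cEbar$. The geometric components $D_\sigma$ of $D$
are indexed by the $\F_q$-embeddings $\sigma:\F_D\to\Fbar_q$. The rule
$c\mapsto\sum_\sigma D_\sigma\otimes\sigma(c)$ identifies the source of $\gamma$ with
$(W\otimes\mu)^G$.

By \eqref{eq:tors} and Lemma~\ref{lem:etale}, the prime-to-$p$ torsion of
$H^3_\cM(\cE,\Z(2))$ injects into $H^2_\et(\cEbar,\Q/\Z(2))$. By Kummer theory, so
does $\Pic(\cEbar)\otimes\mu$. Under these injections,
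\[
\gamma(c)=\pm\sum_\sigma[D_\sigma]\otimes\sigma(c).
\]
To see this, let $m=q_D-1$ and regard $c$ as an element of
$H^0_\cM(\widetilde D,\Z/m(1))=\mu_m(\F_D)$. Push-forward commutes with the Bockstein
map and with base change to $\Fbar_q$. On the component above $D_\sigma$, the class
$c$ becomes the constant $\sigma(c)$. By the projection formula, its push-forward is
$[D_\sigma]\cdot\sigma(c)$. The formula now follows from (B).

Thus $\mathrm{Im}\,\gamma$ is isomorphic to the image of
$(W\otimes\mu)^G\to\Pic(\cEbar)\otimes\mu$.

\emph{Computation of the image.} As in \eqref{eq:pic}, write
$W=f^*\Div(\Cbar)\oplus\Lambda$, where $\Lambda$ is free on the geometric components
of the members of $\cD$. With $V=\Pic(\Cbar)\oplus\Lambda$, we have
\[
0\to V\to\Pic(\cEbar)\to\Z\oplus E(k\otimes_{\F_q}\Fbar_q)\to0.
\]
Since $\Pic^0(\Cbar)$ is torsion and $\mu$ is divisible,
$V\otimes\mu=\mu\oplus(\Lambda\otimes\mu)$. Hence
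\[
(V\otimes\mu)^G=\F_q^\times\oplus\bigoplus_{D\in\cD}\F_D^\times,
\]
a group of order $(q-1)N$. The map $(W\otimes\mu)^G\to(V\otimes\mu)^G$ is surjective,
since on the first summand it is given by the norms
$\kappa(\wp)^\times\to\F_q^\times$.

For any abelian group $M$ we have
$\Tor(M,\mu)=\bigoplus_{\ell\ne p}M_\tors\otimes\Z_\ell(1)$. By Lemma~\ref{lem:pi1} and
Kummer theory, the prime-to-$p$ torsion of $\Pic(\cEbar)$ comes from $\Pic(\Cbar)$,
and so lies in $V$. The $\Tor$ sequence therefore gives an exact sequence
\[
0\to\bigoplus_{\ell\ne p}E(k\otimes_{\F_q}\Fbar_q)_\tors\otimes\Z_\ell(1)
\to V\otimes\mu\to\Pic(\cEbar)\otimes\mu.
\]
Taking invariants, we find that $(V\otimes\mu)^G\to\Pic(\cEbar)\otimes\mu$ has kernel
$T'_{(1)}$. Its image thus has the required order.
\end{proof}

\section{Proofs of Theorems \ref{thm:K2} and \ref{thm:K1}}\label{sec:proofs}

Both theorems can now be read from \eqref{eq:loc}. Let $J\cong\Coker\partial_2$ be
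the image of $B_1$ in $K_1(\cE)$.

\begin{proof}[Proof of Theorem~\ref{thm:K2}]
By Proposition~\ref{prop:K}(3), $\Ker\partial_2=K_2(\cE)$. Since $(B_1)_\divi=0$, we get
$K_2(E)_\divi=K_2(\cE)_\divi$ and $\Ker\partial=K_2(\cE)^\red$. The same proposition
now gives (3).

Theorem~\ref{thm:surj} and Lemma~\ref{lem:fiber} show that $R$ is finite. As
$\Ker\partial$ is finite, they also give
$K_2(E)^\red\otimes\Q\cong B_1\otimes\Q\cong\Q^r$, which is (1).

Finally, $J/I\cong B_1/\bigl((B_1)_\tors+\mathrm{Im}\,\partial_2\bigr)$ has order $R$ by
definition. So $|J|=R\,|I|$, and (2) follows from Proposition~\ref{prop:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K1}]
The kernel of $K_1(E)\to B_0$ is $M=K_1(\cE)/J$. By Proposition~\ref{prop:K}(2) and
Theorem~\ref{thm:K2}(2),
\[
\|M\|=\frac{(q-1)^4N\,|L(E,0)|}{R\,(q-1)^2N/|T'_{(1)}|}
=\frac{(q-1)^2\,|T'_{(1)}|\,|L(E,0)|}{R}.
\]
Since $(B_0)_\divi=0$, we have $K_1(E)_\divi=M_\divi$ and $\Ker\partial_1=M^\red$. This
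proves (1) and the first half of (2). The second half follows from
$\Coker\partial_1\cong\Ker[K_0(\cE)\to K_0(E)]$, Proposition~\ref{prop:K}(1), and
$\Pic(C)\cong\Z\oplus\Jac(C)(\F_q)$.
\end{proof}

\begin{rmk}
The regulator is determined by finitely many \'etale classes. Let $m=|P_2(1)|$. By
Lemma~\ref{lem:Kcoh} and (B),
\[
H^3_\cM(\cE,\Z(2))_\tors\cong H^3_\cM(\cE,\Z(2))/m\hookrightarrow H^3_\et(\cE,\Z/m(2)).
\]
For each split multiplicative fiber $Y$, choose an element generating
$G_1(Y)/G_1(Y)_\tors$. Then $R$ is the order of the subgroup of
$H^3_\et(\cE,\Z/m(2))/\mathrm{Im}\,\gamma$ generated by these $r$ elements.
\end{rmk}

\section{A curve with $R>1$}\label{sec:example}

A multiplicative fiber carries a well-known cycle in $H^1(\cE,\cK_2)$. Over the
complex numbers its regulator has been studied by Asakura \cite{As}. Over a finite
field we can detect it by restricting to sections.

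\begin{prop}
Let $q$ be a power of $5$, and let $E$ be the curve
\[
y^2=g(x,t),\qquad g=(x+1)(x^2+t)+t^6,
\]
over $\F_q(t)$. Then $N=1$ and $|\Coker\partial_2|\ge2(q-1)^2$.
\end{prop}

\begin{proof}
We first check that the Weierstrass model over $\mathbb P^1$ is regular. Its fiber
at $t=\infty$ is $y^2=x^3+1$, which is smooth. A singular point of the affine part
would satisfy $g=g_x=g_t=0$. In characteristic $5$,
\[
g_x=3x^2+2x+t,\qquad g_t=x+1+t^5,\qquad g-tg_t=x^2(x+1).
\]
So $x=0$ or $x=-1$. Then $g_x=0$ gives $(x,t)=(0,0)$ or $(-1,-1)$, and $g_t\ne0$ at
both points. Hence the Weierstrass model is $\cE$. All its fibers are irreducible,
so $N=1$.

The fiber $Y$ at $t=0$ is the split nodal cubic $y^2=x^2(x+1)$. On the normalization
of $Y$, the function $u=(y+x)/(y-x)$ has one zero and one pole, both above the node.
So its divisor on $Y$ is zero. It takes the value $1$ on the zero section, and the
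value $-1$ on the section $P=(-1,t^3)$.

Let $\lambda:K_1(\cE)\to\F_q^\times$ be the push-forward. For a section $Q$, let
$\lambda_Q$ be the pull-back $Q^*:K_1(\cE)\to K_1(\mathbb P^1)$ followed by
push-forward to $\F_q^\times$. The section $Q$ meets $Y$ transversally at a smooth
rational point. By base change \cite[\S7, Proposition 2.11]{Qu}, the value of
$\lambda_Q$ on the image of $z\in G_1(Y)$ is $u_z(Q(0))$, where
$u_z\in\F_q(Y)^\times$ is the function attached to $z$ by \eqref{eq:fiber}.

We evaluate $(\lambda,\lambda_\iota,\lambda_P)$ on three kinds of elements of $G_1(Y)$.
\begin{itemize}
\item A constant $c\in\F_q^\times$ placed at a rational point of $Y$ gives $(c,1,1)$.
\item A lift of the constant function $c$ gives $(*,c,c)$.
\item A lift of $u$ gives $(*,1,-1)$.
\end{itemize}
These triples generate a group of order at least $2(q-1)^2$. The image of $G_1(Y)$ in
$K_1(\cE)$ is a subgroup of $\Coker\partial_2$, so the claim follows.
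\end{proof}

For this curve, \cite[Theorem 1.1(2)]{KY18} gives
$|\Coker\partial_2|=(q-1)^2/|T'_{(1)}|\le(q-1)^2$, and is therefore false. By
Theorem~\ref{thm:K2}(2) we have $R\ge2$. So Theorem~\ref{thm:K1}(2) shows that the order
of $\Ker\partial_1$ in \cite[Theorem 1.2(2)]{KY18} is false as well.

\begin{rmk}
The discrepancy arises in the last lemma of \cite[\S6.5]{KY18}. For $U\subset C$ open,
the proof there uses that the cokernel of
$H^2_\et(\cEbar,\Z_\ell(2))\to H^2_\et(\cEbar_U,\Z_\ell(2))$ has no nonzero
$G$-invariants. By duality and Lemma~\ref{lem:pi1}, this cokernel is the first homology
of the deleted geometric fibers. Each split multiplicative fiber among them contributes
an invariant class.
\end{rmk}

\end{document}
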